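\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\crit}{{2^{**}}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}
\title{Second order Caffarelli--Kohn--Nirenberg inequalities:\\ the exact range of existence at the critical exponent,\\ symmetry and sign of extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study extremals for the weighted Rellich--Sobolev inequality with energy $\int|x|^\alpha|\Delta u|^2$, on $\R^n$ and on cones. On $\R^n$, $n\ge5$, we prove that the best constant at the critical exponent, when positive, is achieved if and only if $\alpha\notin(0,4)$. For $4-n<\alpha<0$ and $4<\alpha<n$, where Schwarz symmetrization does not apply, the extremal is unique and radial for every admissible exponent. We also determine the values of $\alpha$ for which symmetry breaks for every exponent, and show that extremals change sign when $|\alpha|$ is large.
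\end{abstract}

{\footnotesize\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $n\ge2$, let $\Sigma\subseteq\Sp^{n-1}$ be a domain of class $C^2$, and let $\C_\Sigma=\{r\sigma\mid r>0,\ \sigma\in\Sigma\}$. We call $q$ \emph{admissible} if $q>2$ and, in case $n\ge5$, $q\le\crit:=2n/(n-4)$. This paper concerns the constants
\[
S_q(\C_\Sigma;\alpha)=\inf_{u\neq0}\frac{\int_{\C_\Sigma}|x|^\alpha|\Delta u|^2dx}{\big(\int_{\C_\Sigma}|x|^{-\beta}|u|^qdx\big)^{2/q}},\qquad \beta=n-q\,\frac{n-4+\alpha}2 .
\]
Here $u\in C^2(\overline{\C_\Sigma})$ vanishes on $\partial\C_\Sigma$ and near $0$ and $\infty$. Extremals are sought in the completion of this class in the energy norm. For $\Sigma=\Sp^{n-1}$ we write $S_q(\alpha)$, and $S_q^\rad(\alpha)$ is the infimum over radial functions. The Sobolev constant is $S^{**}=S_\crit(0)$.

Caldiroli and Musina \cite{CM} proved that $S_q(\C_\Sigma;\alpha)>0$ exactly when $\alpha$ is \emph{nonresonant}, that is, when $(\frac{\alpha-2}2)^2-(\frac{n-2}2)^2$ is not a Dirichlet eigenvalue of $-\Delta_\sigma$ on $\Sigma$. For nonresonant $\alpha$ they obtained the following results, which we shall use.
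\begin{itemize}
\item[(A)] $S_q(\C_\Sigma;\alpha)$ is achieved if $n\le4$ or $q<\crit$. The constant $S^\rad_q(\alpha)$ is achieved for every $q>2$.
\item[(B)] If $n\ge5$ then $S_\crit(\C_\Sigma;\alpha)\le S^{**}$, and an extremal exists if the inequality is strict.
\item[(C)] The inequality is strict if $n\ge6$ and $|\alpha-2|>2$, or if $n=5$, $\Sigma=\Sp^4$ and $2<|\alpha-2|<\sqrt{13}$.
\end{itemize}
They conjectured that equality holds and that there is no extremal when $0<\alpha<4$, and they asked whether equality holds on cones for $\alpha=0$ (problems v) and iv) in \cite[Appendix B]{CM}). Our first theorem settles both points and removes the bound $\sqrt{13}$.

\begin{Theorem}\label{T:crit}
Let $n\ge5$ and let $\alpha$ be nonresonant.
\begin{itemize}
\item[$(i)$] If $0\le\alpha\le4$ then $S_\crit(\C_\Sigma;\alpha)=S^{**}$. This constant is achieved only when $\Sigma=\Sp^{n-1}$ and $\alpha\in\{0,4\}$.
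\item[$(ii)$] If $\alpha\notin[0,4]$ then $S_\crit(\alpha)<S^{**}$.
\end{itemize}
Hence $S_\crit(\alpha)$ is achieved if and only if $\alpha\notin(0,4)$. If $n\ge6$ and $\Sigma\ne\Sp^{n-1}$, then $S_\crit(\C_\Sigma;\alpha)$ is achieved if and only if $\alpha\notin[0,4]$.
\end{Theorem}

Part $(ii)$ is new only for $n=5$. In that dimension the last assertion fails on every proper cone.

\begin{Theorem}\label{T:five}
Let $n=5$, $\Sigma\ne\Sp^4$, and let $\lambda_1$ be the first Dirichlet eigenvalue of $\Sigma$. There exists $\ell\in(2,\sqrt{9+4\lambda_1})$ such that $S_\crit(\C_\Sigma;\alpha)$ equals $S^{**}$ if $|\alpha-2|\le\ell$, is not achieved if $|\alpha-2|<\ell$, and is smaller than $S^{**}$ and achieved if $\ell<|\alpha-2|<\sqrt{9+4\lambda_1}$.
\end{Theorem}

Next we identify the extremals on the whole space. Problem iii) in \cite{CM} asks whether they are positive and radial when $4-n<\alpha<n$. Positivity was proved by Musina \cite{Mu}, and uniqueness among radial functions by Bhakta and Musina \cite{BM}. Symmetry follows from rearrangement \cite{Li} or moving planes \cite{JL} when $\alpha,\beta\ge0$, and Deng and Tian \cite{DT} computed the extremals for $0<\alpha=\beta<2$. Even combined with the inversion that exchanges $\alpha$ and $4-\alpha$, these methods cover no exponent $q$ when $\alpha\notin[0,4]$. We show that in this range \textbf{symmetry holds for every admissible $q$}.

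\begin{Theorem}\label{T:sym}
Let $n\ge3$, $4-n<\alpha<n$, and let $q$ be admissible. Assume that either
\begin{itemize}
\item[$(i)$] $\alpha\notin[0,4]$, or
\item[$(ii)$] $\alpha\in[0,4]$, $q\le\frac{2n}{n-2-|\alpha-2|}$, and $q<\crit$ if $n\ge5$.
\end{itemize}
Then $S_q(\alpha)$ has exactly one extremal, up to dilations and constant factors. It is positive and radially symmetric.
\end{Theorem}

Case $(ii)$ is the range accessible to rearrangement; we include it because the same proof covers it. We reduce to an extremal that is monotone in two variables on a cylinder. Then we derive an identity of Kazdan--Warner type \cite{KW}, and find the sign of its remainder by using Chebyshev's integral inequality twice. No formula for the radial extremal is needed.

The next result completes the answer to problem iii): within $(4-n,n)$, the equality $S_q(\alpha)=S_q^\rad(\alpha)$ holds for all admissible $q$ if and only if $\alpha\notin(0,4)$. It also determines when \textbf{breaking symmetry} occurs for all $q$. The explicit sufficient condition in \cite{CM} requires $|\alpha|\to\infty$ as $q\to2$.

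\begin{Theorem}\label{T:bs}
Let $n\ge2$ and let $\alpha$ be nonresonant.
\begin{itemize}
\item[$(i)$] If $0<\alpha<4$, then $S_q(\alpha)<S_q^\rad(\alpha)$ for all admissible $q$ close to $\crit$ (for all large $q$, if $n\le4$).
\item[$(ii)$] One has $S_q(\alpha)<S_q^\rad(\alpha)$ for every admissible $q$ if and only if $|\alpha-2|\ge\sqrt{(n-1)^2+1}$.
\end{itemize}
\end{Theorem}

Finally, \textbf{breaking positivity} was obtained in \cite{CM} for $q$ close to $2$, depending on $\alpha$. Problem ii) there asks whether it occurs for all large $\alpha$. It does.

\begin{Theorem}\label{T:bp}
Let $n\ge2$ and let $\bar q$ be admissible. There exists $\alpha_0$ such that, if $|\alpha|\ge\alpha_0$ is nonresonant and $2<q\le\bar q$, every extremal for $S_q(\alpha)$ changes sign.
\end{Theorem}

These results do not locate the whole boundary of the symmetry region. The remaining cases are listed in Appendix \ref{SS:open}.

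\section{Inequalities for the Green function}\label{S:green}

Throughout the paper we put
\[
c=\frac{n-2}2,\qquad a=\frac{|\alpha-2|}2,\qquad\gamma=c^2-a^2,\qquad\delta=\frac nq-c+1 .
\]
For admissible $q$ one has $\delta\ge0$, with equality only if $q=\crit$. As in \cite{CM}, the substitution $u(x)=|x|^{(4-n-\alpha)/2}w(-\log|x|,x/|x|)$ leads to functions $w(t,\sigma)$ on $\Z_\Sigma=\R\times\Sigma$. It turns $S_q(\C_\Sigma;\alpha)$ into
\[
\cS_q(\Sigma,a)=\inf_{w\in H^2\cap H^1_0(\Z_\Sigma)}\frac{Q_a(w)}{\|w\|_q^2},\qquad
Q_a(w)=\|(-\Delta+\gamma)w\|_2^2+4a^2\|w_t\|_2^2 ,
\]
where $\Delta=\partial_t^2+\Delta_\sigma$, and it maps extremals to extremals. Being an infimum of continuous functions, $\cS_q(\Sigma,a)$ is upper semicontinuous in $a$ and in $q$. We omit $\Sigma$ when it is the whole sphere.

Let $D=(-\Delta_\sigma+c^2)^{1/2}$ with Dirichlet conditions on $\Sigma$, and let $d_\Sigma$ be its first eigenvalue. On the sphere the eigenvalues are $c,c+1,c+2,\dots$ Let $P_a$ be the operator associated with $Q_a$. On the eigenspace $D=d$, its symbol in the variable $t$ is
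\begin{equation}\label{eq:symbol}
(\xi^2+d^2-a^2)^2+4a^2\xi^2=\big(\xi^2+(d-a)^2\big)\big(\xi^2+(d+a)^2\big).
\end{equation}
For nonresonant $\alpha$ let $G_a^\Sigma=P_a^{-1}$. By duality, with $q'=q/(q-1)$,
\begin{equation}\label{eq:dual}
\cS_q(\Sigma,a)^{-1}=\sup_{f\ne0}\frac{\langle G^\Sigma_af,f\rangle}{\|f\|_{q'}^2}.
\end{equation}
The maximizers are exactly the functions $|w|^{q-2}w$ with $w$ extremal. Each extremal has a positive multiple that solves $w=G_a^\Sigma(|w|^{q-2}w)$.

Now let $n\ge3$. Partial fractions in \eqref{eq:symbol} show that, on the eigenspace $D=d$, the operator $G_a^\Sigma$ is the convolution in $t$ with
\begin{equation}\label{eq:g}
g_a(\tau,d)=\frac1{8ad}\left(\frac{e^{-|d-a||\tau|}}{|d-a|}-\frac{e^{-(d+a)|\tau|}}{d+a}\right).
\end{equation}
All formulas are understood as limits when $a=0$. In particular
\begin{equation}\label{eq:g2}
g_a(\tau,d)=\int_{|\tau|}^\infty\frac{\sinh as}{2a}\,\frac{e^{-ds}}{2d}\,ds\qquad\text{if }d>a.
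\end{equation}
The kernel $\Gamma^\Sigma_s(\sigma,\sigma')$ of $e^{-|s|D}/(2D)$ is the Dirichlet Green function of $-\Delta+c^2$ on $\Z_\Sigma$. For the whole sphere it is the Newton kernel in cylindrical variables:
\begin{equation}\label{eq:Gamma}
\Gamma_s(\sigma,\sigma')=\kappa_n(\cosh s-\sigma\cdot\sigma')^{-c},\qquad\kappa_n>0 .
\end{equation}
If $\Sigma\ne\Sp^{n-1}$, then $d_\Sigma>c$, and $0<\Gamma_s^\Sigma<\Gamma_s$ by the maximum principle. By \eqref{eq:g2}, for $a<d_\Sigma$ the kernel of $G_a^\Sigma$ is
\begin{equation}\label{eq:G}
G_a^\Sigma(t,\sigma;t',\sigma')=\int_{|t-t'|}^\infty\frac{\sinh as}{2a}\,\Gamma^\Sigma_s(\sigma,\sigma')\,ds .
\end{equation}
It is positive and strictly increasing in $a$.

The next lemma is a dual form of the extension argument used on bounded domains in \cite{GGS,Mu}.

\begin{Lemma}\label{L:comp}
Let $\Sigma\subseteq\Sigma'$, $a<d_\Sigma$ and $a'<d_{\Sigma'}$. If $G_a^\Sigma\le G_{a'}^{\Sigma'}$ a.e.\ on $\Z_\Sigma\times\Z_\Sigma$, then $\cS_q(\Sigma,a)\ge\cS_q(\Sigma',a')$. The latter inequality is strict if the former is strict a.e.\ and $\cS_q(\Sigma,a)$ is achieved.
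\end{Lemma}

\begin{proof}
Extend $f\in L^{q'}(\Z_\Sigma)$ by zero. Then $\langle G_a^\Sigma f,f\rangle\le\langle G_a^\Sigma|f|,|f|\rangle\le\langle G_{a'}^{\Sigma'}|f|,|f|\rangle$, and \eqref{eq:dual} applies. For the strict inequality take $f$ to be a maximizer.
\end{proof}

\section{Existence}

In this section $n\ge5$ and $q=\crit$, and we drop the index $q$. The constant $\cS(1)=S^{**}$ is achieved by the transforms of the functions $(\eps^2+|x-x_0|^2)^{(4-n)/2}$, see \cite{Li}.

\subsection{Proof of Theorem \ref{T:crit}}

Let $a\le1$. By \eqref{eq:G} we have $G_a^\Sigma\le G_1$, strictly unless $a=1$ and $\Sigma=\Sp^{n-1}$. Lemma \ref{L:comp} and (B) give $(i)$. If $1<a<c$ then $G_1<G_a$, so the same lemma gives $\cS(a)<S^{**}$. In view of (B) and (C), it remains to prove $(ii)$ for $n=5$ and $a>3/2$. We show that the Green function has positive mass, in the spirit of \cite{Sc,Dr}.

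The eigenvalues of $D$ on $\Sp^4$ are $d=\frac32,\frac52,\dots$, with multiplicity $\nu_d=\frac13d(d^2-\frac14)$. The kernel $\Pi_d$ of the corresponding projection satisfies $|\Pi_d|\le\nu_d/|\Sp^4|$, with equality on the diagonal. By \eqref{eq:g},
\[
g_a(0,d)=\frac1{4\max\{a,d\}\,|d^2-a^2|}.
\]
For $d>a$, \eqref{eq:g2} gives $0\le(g_a-g_1)(\tau,d)\le(g_a-g_1)(0,d)=O(d^{-5})$. Hence the kernel $\sum_d(g_a-g_1)\Pi_d$ of $G_a-G_1$ is bounded and continuous. On the diagonal it equals $m/(12|\Sp^4|)$, where
\[
m=\sum_d\left(\frac{d(d^2-\frac14)}{\max\{a,d\}|d^2-a^2|}-\frac{d^2-\frac14}{d^2-1}\right).
\]

We claim that $m>0$. Let $N\ge3$ be the odd integer with $N<2a<N+2$. There are $(N-1)/2$ eigenvalues below $a$, and $\sum_d\frac{3/4}{d^2-1}=1$. Therefore
\[
m=m_1+m_2-\frac{N+1}2,\qquad m_1=\sum_{d>a}\frac{a^2-\frac14}{d^2-a^2},\qquad m_2=\sum_{d<a}\frac{d(d^2-\frac14)}{a(a^2-d^2)} .
\]
Replace $a$ by $N/2$ in each term of $m_1$. In $m_2$ keep only the term $d=N/2$, and replace $a$ by $N/2+1$. With $h_N=\sum_{j=1}^N1/j$ we get
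\[
m_1\ge\frac{(N^2-1)h_N}{4N},\qquad\frac{2(m_1+m_2)}{N+1}\ge\frac{(N-1)h_N}{2N}+\frac{N(N-1)}{2(N+1)(N+2)} .
\]
The last expression increases with $N$, and equals $\frac{137}{150}+\frac5{21}>1$ for $N=5$. If $N=3$ and $a\le2$, then $m_1+m_2\ge\frac{11}9+\frac67>2$. If $N=3$ and $a\ge2$, the first two terms of $m_1$ give $m_1\ge\frac53+\frac5{11}>2$. The claim is proved.

Fix $x_0\in\Sp^4$. For $a=1$, problem \eqref{eq:dual} has maximizers $f_\eps$ given by
\[
f_\eps\,dt\,d\sigma=C_\eps|x|^{-1/2}(\eps^2+|x-x_0|^2)^{-9/2}dx .
\]
Choose $C_\eps$ so that these are probability measures. As $\eps\to0$ they concentrate at $x_0$, so $\langle(G_a-G_1)f_\eps,f_\eps\rangle\to m/(12|\Sp^4|)>0$. Thus $\langle G_af_\eps,f_\eps\rangle>\|f_\eps\|_{q'}^2/S^{**}$ for small $\eps$, and $\cS(a)<S^{**}$. \qed

\subsection{Proof of Theorem \ref{T:five}}

We first prove that $G_a^\Sigma\le G_1$ for some $a>1$. Fix $a_0>1$ with $a_0-1<d_\Sigma-\frac32$. For $1<a\le a_0$ put
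\[
E_s=\sinh s\;\Gamma_s-\frac{\sinh as}a\,\Gamma_s^\Sigma .
\]
For $s\ge1$, the eigenfunction expansion and the Cauchy--Schwarz inequality give
\[
\Gamma_s^\Sigma\le e^{-d_\Sigma(s-1)}\sup_\sigma\Gamma_1^\Sigma(\sigma,\sigma)\le Ce^{-d_\Sigma s},
\]
whereas $\Gamma_s\ge C^{-1}e^{-3s/2}$. So there is $s_0$, independent of $a$, such that $E_s\ge\frac12\sinh s\,\Gamma_s$ for $s\ge s_0$. For $s\le s_0$ we use $\Gamma_s^\Sigma\le\Gamma_s\le Cs^{-3}$ and $a^{-1}\sinh as-\sinh s\le C(a-1)s^3$ to get $E_s\ge-C(a-1)$. If $a-1$ is small, it follows that $\int_{|\tau|}^\infty E_s\,ds\ge0$ for all $\tau,\sigma,\sigma'$. This means that $G_a^\Sigma\le G_1$, and then $\cS(\Sigma,a)=S^{**}$ by Lemma \ref{L:comp} and (B).

By the same lemma, $\cS(\Sigma,\cdot)$ is nonincreasing on $[0,d_\Sigma)$. It is upper semicontinuous and vanishes at the resonant value $d_\Sigma$. Hence the subset of $[0,d_\Sigma)$ where it equals $S^{**}$ is an interval $[0,a_*]$ with $1<a_*<d_\Sigma$. An extremal for some $a<a_*$ would give $\cS(\Sigma,a_*)<S^{**}$, which is false. For $a_*<a<d_\Sigma$ an extremal exists by (B). Take $\ell=2a_*$. \qed

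\section{Symmetry}

Here $n\ge3$, $\Sigma=\Sp^{n-1}$ and $a<c$. We write \eqref{eq:G} as
\[
G=G_a=\int_{|\tau|}^\infty\psi(s)\sinh s\;\Gamma_s\,ds,\qquad\tau=t-t',\qquad\psi(s)=\frac{\sinh as}{2a\sinh s}.
\]
Note that $\psi'/\psi=a\coth as-\coth s$ is bounded on $(0,\infty)$. The function $x\coth x$ is increasing and $x\coth x-x$ is decreasing. Hence, for $s>0$,
\begin{equation}\label{eq:psi}
\psi'>0\ \text{ if }a>1,\qquad\psi'=0\ \text{ if }a=1,\qquad-(1-a)\psi<\psi'<0\ \text{ if }a<1 .
\end{equation}

\subsection{An integral identity}

Let $w\in H^2(\Z)$ be a positive solution of $w=Gf$, where $f=w^{q-1}$. By Lemma \ref{L:decay} in the Appendix, $w$ is smooth and bounded. We define
\[
F(t)=\int\sigma_1w^q\,d\sigma,\qquad J_s(t,t')=\iint\sigma_1\Gamma_s(\sigma,\sigma')f(t,\sigma)f(t',\sigma')\,d\sigma\,d\sigma',
\]
and
\begin{gather*}
W=\int_\R\cosh t\;F(t)\,dt,\qquad W_s=\iint_{|t-t'|<s}\cosh t\;J_s(t,t')\,dt\,dt',\\
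T_s=\iint_{|t-t'|<s}(\cosh s\cosh t-\cosh t')\,J_s(t,t')\,dt\,dt' .
\end{gather*}

\begin{Lemma}\label{L:KW}
These integrals converge absolutely, and
\begin{equation}\label{eq:KW}
W=\int_0^\infty\psi(s)\sinh s\;W_s\,ds,\qquad\delta\,W+\int_0^\infty\psi'(s)\,T_s\,ds=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\bar f(t)$ be the spherical mean of $f(t,\cdot)$ and let $f^\perp=f-\bar f$. With scalar products in $L^2(\Sp^{n-1})$,
\[
J_s(t,t')=\langle\sigma_1f^\perp(t),\Gamma_sf(t')\rangle+\frac{e^{-(c+1)s}}{2(c+1)}\,\bar f(t)\,\langle\sigma_1,f^\perp(t')\rangle .
\]
By Lemma \ref{L:decay} there is $\eta>0$ such that $|F(t)|\le Ce^{-(1+\eta)|t|}$ and
\[
(\cosh s\cosh t+\cosh t')\,|J_s(t,t')|\le Ce^{(1-c)s}e^{-\eta(|t|+|t'|)}\qquad\text{if }|t-t'|\le s.
\]
Also $\psi+|\psi'|\le C(1+s)e^{(a-1)s}$. As $a<c$, all the integrals in $s,t,t'$ that we use converge absolutely. The first identity is then a consequence of $w^q=f\,Gf$.

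For the second one, let $Y=\nabla_\sigma\sigma_1\cdot\nabla_\sigma$ and consider the conformal vector field
\[
X=\cosh t\;Y-\sigma_1\sinh t\;\partial_t .
\]
Since $Y(\sigma\cdot\sigma')=\sigma_1'-\sigma_1\,\sigma\cdot\sigma'$, formula \eqref{eq:Gamma} gives
\[
\sinh s\;Y\Gamma_s=(c-1)\sigma_1\sinh s\;\Gamma_s+\partial_s\big[(\sigma_1\cosh s-\sigma_1')\Gamma_s\big].
\]
Multiply by $\psi$ and integrate by parts on $(|\tau|,\infty)$. Then use $\partial_tG=-\psi(\tau)\sinh\tau\,\Gamma_\tau$ and $\cosh t\cosh\tau-\sinh t\sinh\tau=\cosh t'$. The result is
\begin{align}
XG={}&(c-1)\sigma_1\cosh t\;G+\psi(\tau)(\sigma_1'\cosh t-\sigma_1\cosh t')\Gamma_\tau\notag\\
&-\cosh t\int_{|\tau|}^\infty\psi'(s)(\sigma_1\cosh s-\sigma_1')\Gamma_s\,ds.\label{eq:XG}
\end{align}
The first derivatives of $G$ are $O(r^{3-n})$ at small distance $r$ from the diagonal and decay exponentially in $|\tau|$. Hence $Xw=(XG)f$.

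Multiply \eqref{eq:XG} by $f(t,\sigma)f(t',\sigma')$ and integrate, leaving the variable $t$ for last. The second term on the right contributes zero, being antisymmetric under the exchange of the two points. So the right side gives $(c-1)W-\int_0^\infty\psi'T_s\,ds$. On the left we use $\int Yv\,d\sigma=(n-1)\int\sigma_1v\,d\sigma$ to get
\[
\int f\,Xw\,d\sigma=\frac1q\int X(w^q)\,d\sigma=\frac nq\cosh t\;F-\frac1q(\sinh t\;F)' .
\]
The integral of this over $\R$ is $\frac nqW$, and \eqref{eq:KW} follows.
\end{proof}

\subsection{A correlation inequality}

We call $f$ \emph{doubly monotone} if it depends only on $(|t|,\sigma_1)$, is nonincreasing in $|t|$ and is nondecreasing in $\sigma_1$. The weight in $T_s$ changes sign, and the following lemma is the main step.

\begin{Lemma}\label{L:sign}
If $f=w^{q-1}$ is doubly monotone and not radial, then $W_s>0$ and $0<T_s\le\sinh s\;W_s$ for every $s>0$.
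\end{Lemma}

\begin{proof}
Fix $s$ and write $J=J_s$, $y=\cosh s$. We have $\Gamma_s1=k$ and $\Gamma_s\sigma_1=\rho k\sigma_1$, where
\[
k=\frac{e^{-cs}}{2c},\qquad\rho=\frac c{c+1}\,e^{-s},\qquad0<\rho<\rho y<1 .
\]
Let $\f$ be a continuous nondecreasing function of $\sigma_1$. Then
\begin{multline*}
\Gamma_s(\sigma_1\f)-\rho\,\sigma_1\Gamma_s\f\\
=\frac1{2k}\iint\Gamma_s(\sigma,\sigma')\Gamma_s(\sigma,\sigma'')(\sigma_1'-\sigma_1'')\big(\f(\sigma')-\f(\sigma'')\big)\,d\sigma'd\sigma''\ge0,
\end{multline*}
with strict inequality unless $\f$ is constant. Take $\f=f(t',\cdot)$ and integrate against $f(t,\cdot)$. We find that
\[
K(t,t'):=J(t',t)-\rho J(t,t')
\]
is nonnegative, and is positive for all $t$ whenever $f(t',\cdot)$ is not constant. Moreover $K(t,t')$ is a nonincreasing function of $|t|$, because $f$ is. Since
\begin{equation}\label{eq:JK}
(1-\rho^2)J(t,t')=K(t',t)+\rho K(t,t'),
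\end{equation}
we have $J\ge0$ and $W_s>0$. The bound $T_s\le\sinh s\,W_s$ follows, because $\cosh t'\ge e^{-s}\cosh t$ for $|t-t'|<s$.

Now insert \eqref{eq:JK} into $T_s$ and exchange $t$ and $t'$ in the first term:
\[
(1-\rho^2)T_s=\int_\R dt'\int_{t'-s}^{t'+s}K(t,t')\big[(y-\rho)\cosh t'-(1-\rho y)\cosh t\big]\,dt .
\]
For fixed $t'$, both factors in the inner integral are nonincreasing functions of $|t|$. By Chebyshev's inequality, the mean of their product over $(t'-s,t'+s)$ is at least the product of their means. The mean of the bracket is
\[
\cosh t'\left[\Big(\cosh s-\frac{\sinh s}s\Big)+\rho\Big(\frac{\sinh s\cosh s}s-1\Big)\right]>0 .
\]
The mean of $K(\cdot,t')$ is nonnegative, and it is positive for $t'$ in a nonempty open set. Hence $T_s>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:sym}}

The hypotheses say that either $a>1$, or $a\le1$, $\delta\ge1-a$ and $\delta>0$. Extremals exist by (A) and Theorem \ref{T:crit}. Let $f_0$ be a maximizer in \eqref{eq:dual}. Since $G>0$, it has constant sign, say $f_0\ge0$. Suppose that $f_0$ is not radial.

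For each $t$, let $f_1(t,\cdot)$ be the rearrangement of $f_0(t,\cdot)$ as a nondecreasing function of $\sigma_1$. By the Baernstein--Taylor inequality \cite{BT}, rearranging $\f_1,\f_2\ge0$ in this way does not decrease $\iint k(\sigma\cdot\sigma')\f_1(\sigma)\f_2(\sigma')$ when $k$ is bounded and nondecreasing. For each $\tau\neq0$, $G$ is such a kernel.

Next, for each $\sigma$, let $f(\cdot,\sigma)$ be the symmetric decreasing rearrangement of $f_1(\cdot,\sigma)$. Since $G$ decreases in $|\tau|$, the Riesz inequality \cite[Theorem 3.7]{LL} applies on the line. Thus $\langle Gf,f\rangle\ge\langle Gf_0,f_0\rangle$ and $\|f\|_{q'}=\|f_0\|_{q'}$, so $f$ is a maximizer. It is doubly monotone, because rearrangement preserves order. It is not radial, because $\int f^{q'}dt=\int f_1^{q'}dt$ is a nonconstant function of $\sigma_1$.

After multiplication by a constant, $f=w^{q-1}$ with $w=Gf$. By Lemmas \ref{L:KW} and \ref{L:sign} we have $W>0$ and $\delta W=-\int_0^\infty\psi'T_s\,ds$. Now use \eqref{eq:psi}. If $a>1$ we get $\delta<0$, and if $a=1$ we get $\delta=0$. If $a<1$ we get
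\[
\delta W<(1-a)\int_0^\infty\psi(s)\sinh s\;W_s\,ds=(1-a)W .
\]
Each case contradicts the hypotheses. Hence every extremal is radial and, after normalization, solves
\[
w''''-2Aw''+B^2w=|w|^{q-2}w,\qquad A=c^2+a^2,\quad B=\gamma .
\]
Since $A\ge B>0$, this equation has only one nontrivial solution in $H^2(\R)$, up to translations and sign. This is \cite[Theorem 2.2]{BM}, which relies on \cite{AT}. \qed

\section{Breaking positivity}

We prove Theorem \ref{T:bp} by comparing two estimates as $a\to\infty$. Put $\lambda=-\gamma=a^2-c^2$. The constants $C$ depend only on $n$ and $\bar q$.

Let $w\in H^2(\Z)$ be nonnegative. By \eqref{eq:symbol} and Lemma \ref{L:pos} in the Appendix,
\[
\lambda\|w\|_2\le(n+2)\|\Delta_\sigma w+\lambda w\|_2\le(n+2)Q_a(w)^{1/2}.
\]
Since also $\|\Delta w+\lambda w\|_2^2\le Q_a(w)$, we get $\|w\|_{H^2}^2\le CQ_a(w)$ for $\lambda\ge1$. The Gagliardo--Nirenberg inequality $\|w\|_q^2\le C\|w\|_2^\delta\|w\|_{H^2}^{2-\delta}$ then gives, for large $a$,
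\begin{equation}\label{eq:low}
Q_a(w)\ge C^{-1}a^{2\delta}\|w\|_q^2\qquad\text{if }w\ge0 .
\end{equation}

On the other hand, $Q_a(w)=\|(-\Delta+\gamma+2a\partial_t)w\|_2^2$. Take $v\in C_c^\infty(\R\times\R^{n-1})$, $v\ne0$, and test with $w=v(at,az)$, where $z$ denotes normal coordinates at a point of the sphere. A change of variables gives
\begin{equation}\label{eq:up}
\limsup_{a\to\infty}\ \sup_{2<q\le\bar q}a^{-2\delta}\cS_q(a)\le\sup_{2<q\le\bar q}\frac{\|(-\Delta-1+2\partial_t)v\|_{L^2(\R^n)}^2}{\|v\|_{L^q(\R^n)}^2}.
\end{equation}
By density this holds for real Schwartz functions $v$ as well.

The symbol $p(\zeta)=|\zeta|^2-1+2i\zeta_1$ vanishes on a sphere of codimension two, so $|p|^{-2}$ is not integrable on $\{|\zeta|\le2\}$. Fix an even $\chi\in C_c^\infty(\R^n;[0,1])$ equal to $1$ on this ball, and let $\hat v=\chi/(|p|^2+\eps)$. Then $I_\eps:=\int\hat v\to\infty$ as $\eps\to0$, and $\int|p\hat v|^2\le I_\eps$. Since $\hat v$ has fixed compact support, $I_\eps=C\,v(0)\le C\|v\|_q$. So the right side of \eqref{eq:up} is at most $C/I_\eps$, and the left side vanishes.

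By \eqref{eq:low}, for large $a$ no function of constant sign achieves $\cS_q(a)$ with $2<q\le\bar q$. \qed

\section{Breaking symmetry}

We now prove Theorem \ref{T:bs}.

\medskip\noindent\emph{Part $(i)$.} For $n\le4$ this is known: by \cite{CM}, symmetry breaks whenever $(q-2)|\gamma|>(n-1)(1+\sqrt{q-1})$. Let $n\ge5$. Then $S_\crit^\rad(\alpha)$ is achieved and $S_\crit(\alpha)$ is not, so $S_\crit(\alpha)<S_\crit^\rad(\alpha)$. For radial $w$, \eqref{eq:symbol} gives $Q_a(w)\ge\gamma^2\|w\|_2^2$. By H\"older's inequality,
\[
S_q^\rad(\alpha)\ge\gamma^\delta S_\crit^\rad(\alpha)^{1-\delta/2}.
\]
As $q\to\crit$ the right side tends to $S_\crit^\rad(\alpha)$, while $\limsup S_q(\alpha)\le S_\crit(\alpha)$.

\medskip\noindent\emph{Part $(ii)$.} The condition on $\alpha$ means that $2\gamma+n-1\le0$. Assume that it holds, and that a radial function $w$ achieves $\cS_q(a)$. As in \cite{CM}, we perturb $w$ by $w\f$, where $\f=\sqrt n\,\sigma_1$. Minimality gives $Q_a(w\f)\ge(q-1)Q_a(w)$, that is,
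\[
(q-2)Q_a(w)\le2(n-1)\|w_t\|_2^2+(n-1)(2\gamma+n-1)\|w\|_2^2\le2(n-1)\|w_t\|_2^2 .
\]
However, stationarity under $w(t)\mapsto w(\theta t)$ gives
\[
(q-2)Q_a(w)=4q\big(\|w_{tt}\|_2^2+(c^2+a^2)\|w_t\|_2^2\big)>4(n-1)\|w_t\|_2^2,
\]
because $a^2\ge(n-1)/2$. This contradiction and (A) show that $S_q(\alpha)<S_q^\rad(\alpha)$.

Conversely, let $2\gamma+n-1>0$, so that $\gamma+n-1>|\gamma|>0$. By \eqref{eq:symbol}, $\cS_2(a)=\gamma^2$, and hence $\limsup_{q\to2}\cS_q(a)\le\gamma^2$. Let $q$ be close to $2$ and let $w$ be an extremal with $\|w\|_q=1$. Then $P_aw=\cS_q(a)|w|^{q-2}w$ and $\|w\|_2\le C$. The usual subcritical bootstrap shows that $M=\|w\|_\infty$ is finite. Interior elliptic estimates give
\[
M\le C(\|P_aw\|_n+\|w\|_2)\le C(M^{q-1-q/n}+1).
\]
The exponent tends to $1-2/n$, so $M$ stays bounded as $q\to2$.

Test the equation with $w^\perp=w-\bar w$, where $\bar w$ is the spherical mean. We get
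\begin{align*}
(\gamma+n-1)^2\|w^\perp\|_2^2\le Q_a(w^\perp)&=\cS_q(a)\int_\Z\big(|w|^{q-2}w-|\bar w|^{q-2}\bar w\big)w^\perp\\
&\le(q-1)\cS_q(a)M^{q-2}\|w^\perp\|_2^2 .
\end{align*}
The last coefficient is at most $\gamma^2+o(1)$. Thus $w^\perp=0$, and $S_q(\alpha)=S_q^\rad(\alpha)$ for $q$ close to $2$. \qed

\appendix
\section{Auxiliary results and open problems}

\subsection{Two estimates}

Here $\|\cdot\|$ is the norm of $L^2(\Sp^{n-1})$, and $v^\perp$ is $v$ minus its spherical mean.

\begin{Lemma}\label{L:decay}
Let $n\ge3$, $a<c$, $\eta=(c-a)/3$, and let $q$ be admissible. If $w\in H^2(\Z)$ is positive and $w=G_a(w^{q-1})$, then $w$ is smooth and bounded. Moreover each of the functions $v=w,\ w^{q-1},\ w^q$ satisfies
\[
\|v(t)\|\le Ce^{-\eta|t|},\qquad\|v^\perp(t)\|\le Ce^{-(1+\eta)|t|}.
\]
\end{Lemma}

\begin{proof}
We start with the argument of Brezis and Kato \cite{BK}. By \eqref{eq:G}, the kernel $G=G_a$ decays exponentially. At small distance $r$ from the diagonal it is $O(r^{4-n})$ if $n\ge5$, $O(|\log r|)$ if $n=4$, and bounded if $n=3$. So it belongs to $L^1$ and to weak $L^{q/2}$ in each variable, uniformly in the other. The weak Young inequality \cite[Theorem 6.36]{Fo} and H\"older's inequality give
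\[
\|G(Vv)\|_p\le C_p\|V\|_{q/(q-2)}\|v\|_p\qquad\text{for }q\le p<\infty .
\]
Let $V=w^{q-2}1_{\{w>k\}}$. Then $w-G(Vw)=G(w^{q-1}1_{\{w\le k\}})\in L^q\cap L^\infty$. For large $k$ the map $v\mapsto G(Vv)$ is a contraction on both $L^q$ and $L^p$. Hence $w\in L^p$ for every finite $p\ge q$. H\"older's inequality in $w=G(w^{q-1})$ now shows that $w$ is bounded, continuous and everywhere positive, and that it tends to zero uniformly as $|t|\to\infty$. By elliptic regularity it is smooth.

Put $y_0(t)=\|w(t)\|$ and $y_1(t)=\|w^\perp(t)\|$. For $b\ge1$,
\[
\|(w^b)^\perp(t)\|\le\|w^b(t)-\bar w(t)^b\|\le b\max_\sigma w(t,\sigma)^{b-1}\,y_1(t).
\]
So it suffices to estimate $y_0$ and $y_1$. By \eqref{eq:g2}, $g_a(\tau,d)$ is positive and decreasing in $d\ge c$, and $g_a(\tau,c+j)\le Ce^{-(2\eta+j)|\tau|}$ for $j=0,1$. Hence
\[
y_j(t)\le\int_\R e^{-(2\eta+j)|t-t'|}\,U(t')\,y_j(t')\,dt',
\]
where $U$ is bounded and vanishes at infinity. The weights $\omega_k(t)=\min\{e^{(\eta+j)|t|},k\}$ satisfy $\omega_k(t)\le e^{(\eta+j)|t-t'|}\omega_k(t')$. Therefore
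\[
\sup\omega_ky_j\le\frac2\eta\sup U\omega_ky_j\le\frac12\sup\omega_ky_j+C,
\]
with $C$ independent of $k$. Let $k\to\infty$.
\end{proof}

The second estimate is an integral version of the gradient estimate of Cheng and Yau \cite{CY}.

\begin{Lemma}\label{L:pos}
If $\lambda>0$ and $0\le\f\in H^2(\Sp^{n-1})$, then $\lambda\|\f\|\le(n+2)\|\Delta_\sigma\f+\lambda\f\|$.
\end{Lemma}

\begin{proof}
By approximation with the heat semigroup, we may take $\f$ smooth and positive. Put
\[
v=\log\f,\qquad g=-\Delta_\sigma\f-\lambda\f,\qquad b=-\f\Delta_\sigma v=g+\lambda\f+\f|\nabla v|^2 .
\]
The sphere has nonnegative Ricci curvature, so Bochner's formula gives
\[
\tfrac12{\rm div}\big(\f^2\nabla|\nabla v|^2\big)\ge\frac{b^2}{n-1}-\f\nabla\f\cdot\nabla(g/\f).
\]
Integrating, and using $\big|\lambda\f-\f|\nabla v|^2\big|\le b-g$, we obtain
\[
\frac{\|b\|^2}{n-1}\le\int g\big(g+\lambda\f-\f|\nabla v|^2\big)\,d\sigma\le2\|g\|^2+\|g\|\,\|b\| .
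\]
Thus $\|b\|\le(n+1)\|g\|$, and $\lambda\|\f\|\le\|b-g\|\le(n+2)\|g\|$.
\end{proof}

\subsection{Remarks and open problems}\label{SS:open}

i) We have not determined the exact set of exponents $q$ for which symmetry holds when $0<\alpha<4$ (beyond the bound in Theorem \ref{T:sym}) or when $n-2<|\alpha-2|<\sqrt{(n-1)^2+1}$. For the first order inequalities, the radial solution is a minimizer exactly when it is linearly stable \cite{DEL}. We do not know whether the same is true here.

\medskip\noindent ii) On proper cones in $\R^5$, Theorem \ref{T:five} does not decide existence for $|\alpha-2|=\ell$ or beyond the first resonance. The analogy with \cite{Dr} suggests that there is no extremal at $\ell$.

\medskip\noindent iii) The number $\alpha_0$ in Theorem \ref{T:bp} is not explicit. Does the condition in Theorem \ref{T:bs}$(ii)$ already force a change of sign for every $q$?

\end{document}
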